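\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\P{\mathbb P}\def\K{\mathbb K}\def\bE{\mathbb E}
\def\cI{\mathcal I}\def\cJ{\mathcal J}\def\cR{\mathcal R}
\def\cZ{\mathcal Z}\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\fO{\mathfrak O}\def\ff{\mathfrak f}\def\sE{\mathsf E}
\def\CM{\overline{\mathcal M}}\def\RM{\R\overline{\mathcal M}}
\def\fM{\overline{\mathfrak M}}
\def\om{\omega}\def\io{\iota}\def\de{\delta}\def\si{\sigma}\def\Si{\Sigma}
\def\lra{\longrightarrow}\def\wt{\widetilde}\def\ov{\overline}
\def\lr#1{\langle#1\rangle}
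\def\str{\operatorname{str}}\def\tr{\operatorname{tr}}\def\rk{\operatorname{rk}}
\def\ev{\textnormal{ev}}\def\st{\textnormal{st}}\def\odd{\textnormal{odd}}

\begin{document}

\title{Real Gromov-Witten Classes in All Dimensions\\
and Quantum Fixed Point Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We remove the restriction to odd complex dimensions from Georgieva-Zinger's axioms for
real Gromov-Witten classes. In both parities, the axioms turn out to force a quantum
analogue of the Lefschetz fixed point formula. In odd dimensions, it is a quadratic
equation on counts of real rational curves. We classify the solutions of the axioms in
several cases, in some of which the complex theory determines the real one.
\end{abstract}

\tableofcontents

\section{Introduction}

The axioms of Kontsevich and Manin~\cite{KM} organize the Gromov-Witten (or GW-)
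invariants of a symplectic manifold into a rigid algebraic structure. This rigidity is
the source of the reconstruction theorems of~\cite{KM,Tel}. Georgieva and Zinger
\cite[Theorem~1.2]{GZ} established a version of these axioms for the real GW-theory
of~\cite{GZI}, together with a reconstruction theorem in genus~0. Their theorem requires
the complex dimension to be odd. Its reconstruction statement starts from a list of
counts of real rational curves, which has to be supplied separately. We remove the
restriction on the dimension and show that the axioms themselves constrain this list.

Throughout, $(X,\om)$ is a compact connected symplectic manifold of dimension $2n>0$
and $\phi$ is an involution on~$X$ with $\phi^*\om=-\om$. We fix a \textsf{real
orientation} in the sense of \cite[Definition~1.1]{GZ}. It consists of a complex line
bundle~$L$, a homotopy class of conjugation-preserving isomorphisms
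$\Lambda_\C^{n}TX\approx L\otimes\phi^*\ov L$, and a spin structure on
$TX^\phi\oplus L^*$ over the fixed locus~$X^\phi$, compatible with the orientation
induced by these isomorphisms. Let
$$m=\lfloor n/2\rfloor,\qquad c_1=c_1(X,\om),\qquad H=H^*(X;\Q),\qquad
H_\pm=\{\mu\in H:\phi^*\mu=\pm\mu\},$$
and let $U\in H^n$ be the Poincar\'e dual of~$X^\phi$. We write $\RM_{g,\ell}$ for the
moduli space of stable real genus~$g$ curves with $\ell$ conjugate pairs of marked points
and $\fO$ for its rational orientation system. A \textsf{$\phi$-extension} of the complex
GW-classes of~$X$ is a collection of linear maps
\begin{equation}\label{I_e}
\cI^\phi_{g,\ell,B}:H^{\otimes\ell}\lra H^*\big(\RM_{g,\ell};\fO^{\otimes n}\big),
\qquad g+\ell\ge2,\quad B\in H_2(X;\Z),
\end{equation}
satisfying the axioms of Definition~\ref{ext_dfn}. For $n$ odd, this is the notion
introduced in~\cite{GZ}. A \textsf{tree-level $\phi$-extension} is a collection of such
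maps with $g=0$ satisfying the axioms that involve only genus~0. The complex GW-classes
and the topological data $\phi_*$, $c_1(L)$, and~$U$ are always regarded as given.

\begin{thm}\label{main_thm}
Let $(X,\om,\phi)$ be as above, with $n$ of either parity.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The moduli spaces of stable real maps to~$X$ define classes~\eqref{I_e} in all
genera. These real GW-classes form a $\phi$-extension.
\item A tree-level $\phi$-extension is determined by the numbers
$\int_{\RM_{0,\ell}}\cI^\phi_{0,\ell,B}(\mu)$ with $\mu\in H_-^\ell$. If $n$ is even,
the classes $\cI^\phi_{0,\ell,B}(\mu)$ with $\mu$ of even total degree are determined by
the given data alone.
\end{enumerate}
\end{thm}

For $n$ odd, this is contained in~\cite{GZ}. For $n$ even, the moduli spaces of real maps
are known from \cite[Theorem~1.3]{GZI} to be orientable relative to~$\RM_{g,\ell}$. What
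is new in this case are the axioms and the reconstruction statement.

Let $QH$ be the small quantum cohomology of~$X$, with the signs and the Novikov variables
specified in Section~\ref{QH_subs}. We denote its product by~$\star$; the
involution~$\phi^*$ preserves it. For $n$ odd, a tree-level $\phi$-extension determines
an element $u\in QH$ by
\begin{equation}\label{u_e}
\int_X u\mu=\sum_Bq^B\!\int_{\RM_{0,2}}\!\cI^\phi_{0,2,B}(c_1,\mu)\qquad\forall\,\mu\in H.
\end{equation}
For the real GW-classes, the coefficient of~$q^B$ in~$u$ is $\lr{c_1,B}$ times the class
swept out by the real rational curves of degree~$B$.

\begin{thm}\label{fixed_thm}
Suppose a $\phi$-extension is given, for example the real GW-classes.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item If $n$ is even and $\str$ denotes the supertrace on~$QH$, then
\begin{equation}\label{even_e}
\int_X x\star U\star U=(-1)^m\str\big(\phi^*\circ(x\star)\big)
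\qquad\hbox{for every even}~x\in QH.
\end{equation}
\item If $n$ is odd and $c_1$ is invertible in~$QH$, then
\begin{equation}\label{odd_e}
\int_X c_1^{-1}\star u\star u=(-1)^m\lambda(\phi),\qquad\hbox{where}\quad
\lambda(\phi)=\sum_k(-1)^k\,k\,\tr\big(\phi^*|_{H^k}\big).
\end{equation}
\end{enumerate}
\end{thm}

The $x=1$ case of~\eqref{even_e} is the Lefschetz formula for~$\chi(X^\phi)$. For $n$ odd,
the Lefschetz number of~$\phi$ vanishes and its derivative $\lambda(\phi)$ takes over.
In particular, if $c_1$ is invertible and $\lambda(\phi)\neq0$, then some real genus~0
GW-invariant of nonzero degree does not vanish. No semisimplicity is assumed here.
By the K\"unneth formula, $c_1$ is invertible for $X=Y\times\P^{2k-1}$ with any
real-oriented~$Y$ of even complex dimension.

\begin{thm}\label{class_thm}
Let $(X,\om,\phi)$ be as above.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item Suppose $n$ is even, $H^{\odd}=0$, and some element of~$H_-$ is invertible in~$QH$.
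Then there is exactly one $\phi$-extension. For $n$ even, the other two assumptions hold
whenever $QH$ is semisimple and $U=0$.
\item Suppose $n$ is odd and $c_1$ is invertible in~$QH$. Then the set of
$\phi$-extensions injects, via~\eqref{u_e}, into the quadric~\eqref{odd_e}. For $X=\P^n$
with either standard involution, there are exactly two $\phi$-extensions. They differ by
$(-1)^d$ in degree~$d$.
\item Suppose in addition to the assumptions of~(2) that $n\ge5$, $H^{\odd}=0$,
$H_2(X;\Z)\approx\Z$, and $c_1$ is a positive multiple of~$[\om]$. Then a tree-level
$\phi$-extension is the genus~0 part of a $\phi$-extension if and only if it
satisfies~\eqref{odd_e}.
\item The Grassmannian $\textnormal{Gr}(3,8)$ with its standard conjugation satisfies the
assumptions of~(3) and has infinitely many $\phi$-extensions.
\end{enumerate}
\end{thm}

In case~(1), the real theory in all genera is thus determined with no real enumerative
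input. For~$\P^n$ with $n$ odd, the number of real lines through a conjugate pair of
points is the input of the recursions of~\cite{GZenum,GZ}. By~(2), the axioms force it to
be~$\pm1$. By~(3), equation~\eqref{odd_e} is the only obstruction to passing from genus~0
to all genera in the setting considered there. By~(4), uniqueness up to sign fails in
general, even when $QH$ is semisimple.

\begin{rmk}
The real orientation cannot be dropped from Theorem~\ref{main_thm}; see
Remark~\ref{P2_rmk}. We use the same properties of virtual fundamental classes as~\cite{GZ}
does; they are listed in Section~\ref{ax_subs}. Our statements concern the
classes~\eqref{I_e}, since numerical invariants with $n$ even and $g>0$ require an
additional $\fO$-twisted insertion. We do not know whether the uniqueness in
Theorem~\ref{class_thm}(1) persists in positive genera when $QH$ is semisimple and
$U\neq0$.
\end{rmk}

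Several of our tools come from earlier work. Orienting determinants by a projection to a
complex operator is an idea of Georgieva and Ionel~\cite{GI}, developed in~\cite{GZgeom}.
As an algebraic identity, \eqref{even_e} is the Klein bottle relation of unoriented
topological field theory~\cite{AN,TT}. The genus~1 relation behind~\eqref{odd_e} plays
the role of Getzler's relation~\cite{Get}, and its two kinds of terms resemble the annulus
and Klein bottle amplitudes of Walcher~\cite{Wal}. We obtain it by extracting a
coefficient from the theta relation, a method used in the complex theory in~\cite{CJWZ}.
The deformations in Section~\ref{def_subs} are modeled on the translations in Givental's
formalism; see~\cite{Tel}.

Sections~\ref{nota_sec} and~\ref{C_sec} fix the notation and recall what we need from the
complex theory. Section~\ref{R_sec} states the axioms and derives the reconstruction
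statements, including Theorem~\ref{main_thm}(2). Theorems~\ref{fixed_thm}
and~\ref{class_thm} are proved in Section~\ref{fixed_sec}. The orientation arguments for
Theorem~\ref{main_thm}(1) occupy Section~\ref{even_sec}.

\section{Notation and conventions}\label{nota_sec}

All (co)homology groups are rational. The degree of a homogeneous class~$x$ is~$|x|$.
For a tuple $\mu=(\mu_1,\ldots,\mu_\ell)$, we write $|\mu|$ for its total degree and
$\mu_I$ for the subtuple indexed by~$I$. Let $\eta(x,y)=\int_Xxy$, so that
$$\eta(\phi^*x,\phi^*y)=(-1)^n\eta(x,y).$$
Choose a homogeneous basis $\{e_i\}$ of~$H$. Let $e^i=\sum_jg^{ij}e_j$, where $(g^{ij})$
is the inverse of the matrix $(\eta(e_i,e_j))$. An expression containing both $e_i$
and~$e^i$ is summed over~$i$. Thus $e_i\times e^i$ is dual to the diagonal of~$X^2$, and
$$\eta(x,e_i)e^i=x=e_i\,\eta(e^i,x),\qquad \str F=\eta(Fe_i,e^i)$$
for every class~$x$ and every parity-preserving operator~$F$.

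Let $\Gamma=\{B\in H_2(X;\Z):\phi_*B=-B\}$. Since $c_1=c_1(L)-\phi^*c_1(L)$, the class
$c_1$ lies in~$H_-$ and is even on~$\Gamma$. The Novikov ring consists of the series
$\sum_{B\in\Gamma}a_Bq^B$ over~$\Q$ with finitely many terms below each level of~$\om$.
It is a finite product of domains. Its total ring of fractions~$\K$ is therefore a finite
product of fields, and is a field if $\Gamma$ has no torsion. Multilinear maps on~$H$ are
extended $\K$-linearly.

\section{Complex Gromov-Witten theory}\label{C_sec}

\subsection{Moduli spaces}

Let $\CM_{g,N}$ be the Deligne-Mumford space and $\psi_\alpha$ be the cotangent class at
the marked point~$\alpha$. For a set $T$ of at least two marked points, let $\Delta_T$ be
the divisor of curves with a rational tail carrying exactly these points.

\begin{prp}[{\cite{Hain,GrZ}; see also \cite[Section~2.1]{CJ}}]\label{theta_prp}
Let $g\ge1$, let $a_1,\ldots,a_N$ be integers with sum~0, and let
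$a_T=\sum_{\alpha\in T}a_\alpha$. There is a combination~$\vartheta'$ of boundary divisors
parametrizing curves with two components of positive genus such that the $(g+1)$-th
power of
$$\vartheta=\sum_\alpha a_\alpha^2\psi_\alpha-\sum_Ta_T^2\Delta_T+\vartheta'
\in H^2(\CM_{g,N})$$
is a pushforward by the gluing map $\CM_{g-1,N+2}\lra\CM_{g,N}$.
\end{prp}

Over the curves of compact type, $\vartheta/2$ is the pullback of the normalized theta
class of the universal Jacobian. The $(g+1)$-th power of that class vanishes in the
rational Chow ring.

\subsection{The quantum product}\label{QH_subs}

Let $\cI^\om_{g,\ell,B}:H^{\otimes\ell}\lra H^*(\CM_{g,\ell})$ be the complex GW-classes
of~$X$. The series
$$\cJ_{g,\ell}=\sum_{B\in H_2(X;\Z)}(-1)^{\lr{c_1(L),\phi_*B}}\,
\cI^\om_{g,\ell,B}\,q^{B-\phi_*B}$$
satisfy the usual splitting axioms, because the weights are multiplicative in~$B$.
We define $QH=H\otimes\K$ and $QH_\pm=H_\pm\otimes\K$, with the product given by
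$\eta(x\star y,z)=\cJ_{0,3}(x,y,z)$. Powers and inverses of elements of~$QH$ refer to
this product. The degree~0 part of $\cJ_{0,\ell+1}(\mu,z)$ is
$\eta(\mu_1\star\ldots\star\mu_\ell,z)$.

Composing maps with~$\phi$ and conjugating their domains identifies the spaces of
3-pointed genus~0 maps of degrees~$B$ and~$-\phi_*B$. This changes the orientation by
$(-1)^{n+\lr{c_1,B}}$, while the weights of these two degrees differ by
$(-1)^{\lr{c_1,B}}$. Applying~$\phi^*$ to all inputs thus multiplies both $\cJ_{0,3}$
and~$\eta$ by~$(-1)^n$. Hence $\phi^*$ is an automorphism of~$QH$.

Let $C_x$ be the operator $x\star$ and $G$ be the $\K$-linear operator acting on~$H^k$
by~$k/2$. The divisor and grading axioms give
\begin{equation}\label{four_e}
\int_{\CM_{0,4}}\cJ_{0,4}(c_1,x,y,z)=\eta\big((C_{Gx}+C_xG-GC_x)y,z\big).
\end{equation}

\section{Real Gromov-Witten theory}\label{R_sec}

\subsection{Moduli spaces}

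We follow \cite[Section~4.1]{GZ}. A point of $\RM_{g,\ell}$ is a connected stable
curve~$\Si$ with an anti-holomorphic involution~$\si$ and marked points $z_i^+$ and
$z_i^-=\si(z_i^+)$. This space is a closed connected orbifold of dimension $3g-3+2\ell$.
It is oriented if $g=0$. The space $\RM_{0,2}$ is a circle, and $\RM_{1,1}$ is not
orientable. The automorphism~$\theta_i$ interchanges $z_i^+$ and~$z_i^-$. As in~\cite{GZ},
it acts on~$\fO$ so as to negate the twisted fundamental class; for $g=0$, it reverses the
orientation.

The morphism $\ff$ forgets the last marked pair. Its fibers are oriented by the position
of the $+$~point of this pair. This identifies $\fO$ with~$\ff^*\fO$ and defines $\ff^*$
and~$\ff_*$ on the cohomology with coefficients in~$\fO^{\otimes n}$.

A \textsf{doublet} is the disjoint union of a connected complex curve and its conjugate,
with $\si$ interchanging the two. A partition $I\sqcup J$ of its marked pairs records that
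$z_i^+$ with $i\in I$ and $z_j^-$ with $j\in J$ lie on the first curve. There are six
gluing immersions into~$\RM_{g,\ell}$, with the following domains:
\begin{alignat*}{2}
\io^\C&:\ \RM_{g-2,\ell+2},&\qquad
\io_P&:\ \RM_{g_1,|I|+1}\times\RM_{g_2,|J|+1}\quad(g_1+g_2=g-1),\\
\io^\C_{I,J}&:\ \CM_{g',\ell+2}\quad(g=2g'+1),&\qquad
\io_{\wt P}&:\ \CM_{g',|I\sqcup J|+1}\times\RM_{g_0,|S|+1}\quad(2g'+g_0=g),\\
\io^E&:\ \RM_{g-1,\ell+1},&\qquad
\io^E_{I,J}&:\ \CM_{g',\ell+1}\quad(g=2g').
\end{alignat*}
The index sets in each case partition $\{1,\ldots,\ell\}$, and each complex factor
parametrizes a doublet. The first four immersions create a conjugate pair of nodes. The
last two identify the two points of a pair to create an isolated real node, or
\textsf{$E$-node}. All six are co-oriented by the smoothing parameter of the node. We call
an immersion of one of the first four types \textsf{essential} unless it is $\io_{\wt P}$
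with $g'=0$.

Let $\rho:\RM_{g,\ell}\lra\CM_{g,2\ell}$ be the map forgetting~$\si$.

\begin{lmm}\label{node_lmm}
Let $\io:Z\lra\CM_{g,2\ell}$ be the gluing map of a boundary divisor and $\beta\in H^*(Z)$.
Let $Z_\alpha$ be the components of the fiber product of~$\rho$ and~$\io$ on which the
distinguished node is not fixed by~$\si$. Denote their projections to $\RM_{g,\ell}$
and~$Z$ by $\io_\alpha$ and~$\rho_\alpha$. Then each $\io_\alpha$ is an immersion of one
of the first four types, and
$$\rho^*\io_*\beta=\sum_\alpha\io_{\alpha*}\rho_\alpha^*\beta.$$
\end{lmm}

\begin{proof}
The locus in the fiber product where the node is fixed is open and closed. Each component
contributes to $\rho^*\io_*\beta$ the pullback of the product of~$\beta$ with the Thom
class of the complex line bundle of smoothings of the node.

If the node is not fixed, its smoothing parameter is a complex coordinate
on~$\RM_{g,\ell}$, and so $\rho$ is transverse to~$\io$. Cutting the curve at this node
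and at its conjugate leaves one real piece, two real pieces, a doublet, or a doublet and a
real piece. These are the four types.

If the node is fixed, its smoothing parameter takes values in a real line subbundle.
Conjugation fixes this subbundle and negates the Thom class. The contribution is therefore
zero over~$\Q$.
\end{proof}

Let $T=\{i^+\!:i\in I\}\cup\{j^-\!:j\in J\}$ with $I\cap J=\emptyset$ and $|T|\ge2$.
We denote by $D_T\in H^2(\RM_{g,\ell})$ the class of the corresponding
immersion~$\io_{\wt P}$ with $g'=0$; it is zero if the domain is empty. Let $\psi_i$ be
the cotangent class at~$z_i^+$, and set
$$K=\psi_1-\sum_{T\ni1^+}D_T,\qquad
\de_j=\sum_{T\ni1^+,j^+}D_T+\sum_{T\ni1^+,j^-}D_T\quad(j>1).$$
For $g\ge1$, Lemma~\ref{node_lmm} expresses these classes through the pullbacks
of~$\psi_1$ from~$\CM_{g,1}$ and of $\Delta_{\{1,2\}}$ from~$\CM_{g,2}$. They are thus
preserved by pullbacks under the morphisms forgetting other pairs.

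\begin{lmm}\label{rel_lmm}
If $g=0$, then $K+\de_j=0$ for every $j>1$. If $g\ge1$, the product of the classes
$K+\de_j$ over any $g+1$ distinct indices is a sum of pushforwards by essential
immersions. If $g=1$, this product equals $\rho^*\io_*\beta$ for some
$\beta\in H^2(\CM_{0,2\ell+2})$, where $\io$ is the nonseparating gluing map.
\end{lmm}

\begin{proof}
On $\CM_{0,2\ell}$, the class $\psi_{1^+}$ is the sum of the boundary divisors separating
$1^+$ from~$j^\pm$. The first claim follows by applying Lemma~\ref{node_lmm}.

Let $g\ge1$ and let $y_1,\ldots,y_\ell$ be integers with sum~0. In
Proposition~\ref{theta_prp}, take $a_{1^\pm}=y_1\pm1$ and $a_{j^\pm}=y_j$ for $j>1$.
By Lemma~\ref{node_lmm}, $\rho^*\Delta_T$ vanishes if $T$ contains a conjugate pair and
equals~$D_T$ otherwise. Tangent lines at conjugate points are conjugate. Hence
$\rho^*\psi_{i^-}=-\psi_i$ and $D_{\ov T}=-D_T$, where $\ov T$ is the conjugate of~$T$.
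Collecting conjugate terms, we find that
$$\rho^*(\vartheta-\vartheta')=4y_1\psi_1-4\sum_{T\ni1^+}y_TD_T
=-4\sum_{j>1}y_j(K+\de_j),$$
where $y_T$ is the sum of $y_i$ over the pairs meeting~$T$. The pushforwards by essential
immersions span an ideal. It contains $\rho^*\vartheta'$ and $\rho^*\vartheta^{g+1}$, by
Lemma~\ref{node_lmm}. We now raise the last identity to the power $g+1$ and take the
coefficient of a square-free monomial in $y_2,\ldots,y_\ell$. This gives the second claim.
It also gives the third, since $\vartheta'=0$ for $g=1$.
\end{proof}

\subsection{Properties of classes}

For a collection as in~\eqref{I_e}, let $\cR_{g,\ell}=\sum_B\cI^\phi_{g,\ell,B}q^B$.
We always assume that in each genus only finitely many degrees~$B$ below each level
of~$\om$ contribute. This holds for GW-classes by Gromov compactness. In the presence of a
doublet with partition $I\sqcup J$, we denote by $\mu'$ the tuple obtained from~$\mu$ by
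applying~$\phi^*$ to the entries indexed by~$J$.

\begin{dfn}\label{ext_dfn}
A collection~\eqref{I_e} is a \textsf{$\phi$-extension} if it has the following properties.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item\label{A1} (\emph{Effectivity and Grading}) $\cI^\phi_{g,\ell,B}=0$ unless
$B\in\Gamma$ and either $\om(B)>0$ or $B=0$. The degree of $\cI^\phi_{g,\ell,B}(\mu)$ is
$|\mu|+(g-1)n-\lr{c_1,B}$.
\item\label{A2} (\emph{Covariance}) $\cR_{g,\ell}$ is equivariant under permutations, and
$\theta_i^*\cR_{g,\ell}(\mu)$ is obtained from $\cR_{g,\ell}(\mu)$ by replacing $\mu_i$
with~$\phi^*\mu_i$.
\item\label{A3} (\emph{Unit}) $\cR_{g,\ell+1}(\mu,1)=\ff^*\cR_{g,\ell}(\mu)$.
\item\label{A4} (\emph{Divisor}) For $h\in H^2$, the classes
$\ff_*\cI^\phi_{g,\ell+1,B}(\mu,h)$ and $\lr{h,B}\cI^\phi_{g,\ell,B}(\mu)$ agree in the
top degree.
\item\label{A5} (\emph{Constant Maps}) $\cI^\phi_{0,2,B}(x,1)=0$ if $B\neq0$. If $n$ is
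even,
$$\cI^\phi_{g,\ell,0}(\mu)=\int_{X^\phi}e(TX^\phi)^g\mu_1\ldots\mu_\ell\ \in H^0(\RM_{g,\ell}).$$
If $n$ is odd, $\cI^\phi_{g,\ell,0}(\mu)$ is the class in \cite[$\R12$]{GZ}. That class is
of degree~0 if $g=0$; it vanishes if $g$ is odd and if $g\ge1$ and $n\ge3$.
\item\label{A6} (\emph{Genus Reduction and Splitting}) The pullback of $\cR_{g,\ell}(\mu)$
by each gluing immersion is $(-1)^s$ times the class in the table below. In the second and
third rows, it is also multiplied by the Koszul sign of reordering~$\mu$.
\end{enumerate}
\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l|l}
&class&$s$ for $n$ odd&$s$ for $n$ even\\ \hline
$\io^\C$&$\cR_{g-2,\ell+2}(\mu,e_i,e^i)$&$0$&$m$\\
$\io_P$&$\cR_{g_1,|I|+1}(\mu_I,e_i)\times\cR_{g_2,|J|+1}(e^i,\mu_J)$&
$(g_1\!-\!1)\big(m(g_2\!-\!1)+|\mu_J|\big)$&$m$\\
$\io_{\wt P}$&$\cJ_{g',|I\sqcup J|+1}(\mu'_{I\sqcup J},e_i)\times\cR_{g_0,|S|+1}(e^i,\mu_S)$&
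$|J|$&$mg'$\\
$\io^\C_{I,J}$&$\cJ_{g',\ell+2}(\mu',e_i,\phi^*e^i)$&$|J|+1$&$mg'$\\
$\io^E$&$\cR_{g-1,\ell+1}(\mu,U)$&$g+|\mu|$&$m$\\
$\io^E_{I,J}$&$\cJ_{g',\ell+1}(\mu',U)$&$|J|+|\mu|$&$mg'$
\end{tabular}
\end{center}
\end{dfn}

For $n$ odd, the pullbacks of twisted classes use the co-orientations, and these
conditions are the ones drawn from $\R6$--$\R14$ in the definition in~\cite{GZ}. The
remaining axiom~$\R15$ asks that the maps~\eqref{I_e} be induced by cohomological
correspondences. This is automatic by the K\"unneth formula and Poincar\'e duality on~$X$.

Whenever $g=0$ or $n$ is odd, we set
$$\lr{\mu_1,\ldots,\mu_\ell}_g=\int_{\RM_{g,\ell}}\cR_{g,\ell}(\mu).$$
By~\ref{A2}, this series vanishes if some $\mu_i$ lies in~$QH_+$.

\subsection{Reconstruction of classes}\label{rec_subs}

By \cite[Theorem~2.2]{CGZ}, the ring $H^*(\RM_{0,\ell})$ is generated by the classes of the
immersions $\io_{\wt P}$ and~$\io^E_{I,J}$. As observed in \cite[Section~4.4]{GZ},
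Poincar\'e duality then implies that
\begin{equation}\label{CGZ_e}
\hbox{a class of degree $<2\ell-3$ on $\RM_{0,\ell}$ is determined by its pullbacks by
all $\io_{\wt P}$ and $\io^E_{I,J}$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main_thm}(2)]
By~\ref{A6}, the pullbacks in~\eqref{CGZ_e} involve only the given data and real classes
with fewer marked pairs. Induction on~$\ell$ gives the first claim.

Suppose $n$ and $|\mu|$ are even. The degree of $\cI^\phi_{0,\ell,B}(\mu)$ is then even,
and so it is not $2\ell-3$. The complex genus~0 classes vanish on tuples of odd total
degree. Each real factor in the pullback by~$\io_{\wt P}$ therefore again has inputs of
even total degree. The induction thus never meets a class of top degree.
\end{proof}

\begin{lmm}\label{tree_lmm}
Suppose $n$ is odd and $c_1$ is invertible in~$QH$. Let $\{\cR_{0,\ell}\}$ be a
collection satisfying the grading condition, \ref{A2}, \ref{A4}, and~\ref{A6}. It is
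determined by the element~$u$ in~\eqref{u_e}. The element $w=c_1^{-1}\star u$ is even,
lies in~$QH_-$, and satisfies
\begin{equation}\label{w_e}
\lr{x,y}_0=\eta(w\star x,y)\qquad\forall~x\in QH_-,\ y\in QH.
\end{equation}
\end{lmm}

\begin{proof}
The subspaces $QH_\pm$ are isotropic for~$\eta$. Since $u$ pairs trivially with~$QH_+$, it
lies in~$QH_+$. It is even by the grading condition. Both sides of~\eqref{w_e} vanish if
$y\in QH_+$.

Let $x,y\in QH_-$, $b=x\star c_1^{-1}\in QH_+$, and $\nu\in H_-^{\ell-2}$. We pair the
relation $\de_2=\de_3$ of Lemma~\ref{rel_lmm} with $\cR_{0,\ell+1}(b,c_1,y,\nu)$; this is
the real WDVV relation of~\cite{GZenum}. By~\ref{A6}, we obtain
$$2\lr{x,y,\nu}_0=2\lr{c_1,b\star y,\nu}_0+\ldots$$
The omitted terms come from the tails with at least three marked points. They involve real
invariants with fewer than $\ell$ inputs, and they are absent if $\ell=2$. This
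gives~\eqref{w_e}. For $\ell\ge3$, \ref{A4} removes the input~$c_1$. By induction, $u$
determines all the series $\lr{\ldots}_0$. These determine the classes by~\eqref{CGZ_e}.
\end{proof}

\begin{lmm}\label{genus_lmm}
If some even $a\in H_-$ is invertible in~$QH$, then two $\phi$-extensions that agree in
genus~0 are equal.
\end{lmm}

\begin{proof}
Suppose they first differ in genus $g\ge1$. Let $d$ be the lowest cohomological degree in
which they differ in this genus, and let $\Theta_\ell(\mu)$ be the degree~$d$ part of the
difference on~$\RM_{g,\ell}$. By~\ref{A6}, $\Theta_\ell$ pulls back to zero under every
essential immersion. In its pullback to a rational tail, only the degree~0 part
of~$\cJ_{0,*}$ occurs. We claim that
\begin{equation}\label{push_e}
\ff_*\big(\de_{\ell+1}\Theta_{\ell+1}(\mu,a)\big)
=2\,\Theta_\ell(a\star\mu_1,\mu_2,\ldots,\mu_\ell)\qquad\forall~\ell\ge1.
\end{equation}
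The terms $D_T$ with $|T|\ge3$ contribute nothing, since the morphism forgetting a point of
the tail pushes a degree~0 class to zero. The two remaining terms,
$T=\{1^+,(\ell+1)^\pm\}$, are sections of~$\ff$. They contribute the first inputs
$a\star\mu_1$ and $-(\phi^*a)\star\mu_1$. For $n$ odd, the minus sign is the one
in~\ref{A6}. For $n$ even, it arises because the co-orientation of the second section is
opposite to the fiber orientation. This proves~\eqref{push_e}.

Fix $\ell\ge1$ and $\mu_2,\ldots,\mu_\ell$. Let $\Theta^{(r)}(x)$ be the pushforward
to~$\RM_{g,\ell}$ of $\Theta_{\ell+r}(x,\mu_2,\ldots,\mu_\ell,a,\ldots,a)$. Its degree is
$d-2r$, so it vanishes for large~$r$. By Lemma~\ref{rel_lmm}, the product of the classes
$K+\de_j$ over the last $g+1$ pairs annihilates $\Theta_{\ell+r+g+1}$. Pushing this
identity forward and using~\eqref{push_e}, we obtain
$$\sum_{k=0}^{g+1}\binom{g+1}{k}K^k\,\Theta^{(r+k)}\big((2a)^{g+1-k}\star x\big)=0.$$
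Since $a$ is invertible, downward induction on~$r$ gives $\Theta^{(r)}=0$ for all $r\ge0$.
Thus $\Theta_\ell=0$ for $\ell\ge1$. If $g\ge2$, then
$(2g-2)\Theta_0=\ff_*(\psi_1\Theta_1(1))=0$ by~\ref{A3}. This contradicts the choice
of~$d$.
\end{proof}

\section{Deformations and fixed point formulas}\label{fixed_sec}

\subsection{Inserting isolated real nodes}\label{def_subs}

In this subsection, $n$ is odd and $H^{\odd}=0$. In particular, $U=0$. We identify
$\fO$-twisted cohomology with homology by Poincar\'e duality. Pullbacks then become Gysin
maps, denoted by $\io^!$ and~$\ff^!$.

For $g\ge-1$ and $g+\ell\ge2$, let $\cN_{g,\ell}$ be the disjoint union of $\RM_{g,\ell}$
and the moduli space of stable doublets whose halves have genus $(g+1)/2$. It parametrizes
the stable symmetric curves with $\Si/\si$ connected. The moduli spaces of real maps from
all such curves are oriented in \cite[Section~5.1]{GZ}. Their virtual classes define
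even-dimensional classes
$$\cZ_{g,\ell}(\mu)\in H_*(\cN_{g,\ell})\otimes\K.$$
On $\RM_{g,\ell}$, these are the real GW-classes. For $\ell\ge1$, the space of doublets
consists of $2^{\ell-1}$ copies of $\CM_{(g+1)/2,\ell}$, indexed by the partitions with
$1\in I$. On each of them, $\cZ_{g,\ell}(\mu)$ is dual to
$(-1)^{|J|}\cJ_{(g+1)/2,\ell}(\mu')$.

Let $\io$ be a map into $\cN_{g,\ell}$ that glues two marked pairs into a conjugate pair
of nodes. By \cite[Sections~5.1,~5.2]{GZ}, the class $\io^!\cZ_{g,\ell}(\mu)$ equals
\begin{equation}\label{Zsplit_e}
\cZ_{g-2,\ell+2}(\mu,e_i,e^i)\qquad\hbox{or}\qquad
(-1)^{m(g_1-1)(g_2-1)}\cZ_{g_1,|I|+1}(\mu_I,e_i)\times\cZ_{g_2,|J|+1}(e^i,\mu_J),
\end{equation}
according to whether the domain of~$\io$ is one space~$\cN$ or a product of two.
Over~$\RM_{g,\ell}$, these identities are the first four rows of~\ref{A6}. Over the
doublets, they are the complex splitting axioms.

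Let $v=(v_0,v_1,\ldots)$ be a sequence in~$QH$ with $v_0\in QH_-$. The map
$\io^E:\cN_{g-1,\ell+1}\lra\cN_{g,\ell}$ creating an $E$-node takes values
in~$\RM_{g,\ell}$. Define an operator on collections of classes by
$$(\sE\cZ)_{g,\ell}(\mu)=(-1)^{mg}\sum_{k\ge0}
\io^E_*\big(\psi_{\ell+1}^k\cap\cZ_{g-1,\ell+1}(\mu,v_k)\big).$$
Each term of $\exp(\sE)\cZ$ is a finite sum and agrees with~$\cZ$ on the doublets.
Let $\cR^v_{g,\ell}$ be its component on~$\RM_{g,\ell}$, and let $\lr{\ldots}^v_g$ be the
associated integrals. The space $\cN_{-1,3}$ consists of four points. For $x,y\in QH_-$,
it follows that
\begin{equation}\label{low_e}
\begin{aligned}
\lr{x,y}^v_0&=\lr{x,y}_0+4\,\eta(v_0\star x,y),\\
\lr{x}^v_1&=2(-1)^m\eta(v_0\star v_0,x)+\big(\hbox{terms of degree $\le1$ in $v$}\big).
\end{aligned}
\end{equation}
Let $\partial$ be the derivation of~$\K$ with $\partial q^B=\lr{c_1,B}q^B$.

\begin{prp}\label{def_prp}
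The collection $\cR^v$ satisfies \ref{A2}, \ref{A3}, and~\ref{A6}. If
$\partial v_k=2c_1\star v_{k+1}$ for all $k\ge0$, then
$\ff_*\cR^v_{g,\ell+1}(\mu,c_1)=\partial\big(\cR^v_{g,\ell}(\mu)\big)$ for all
$\mu\in H^\ell$.
\end{prp}

\begin{proof}
Property~\ref{A2} holds because $\io^E$ commutes with relabeling the marked points.

Consider~\ref{A6}. The smoothing parameters of distinct nodes are independent coordinates.
A map~$\io$ as in~\eqref{Zsplit_e} is thus transverse to the map creating $r$ $E$-nodes.
Their fiber product is a disjoint union over the ways of distributing these nodes between
the factors of the domain of~$\io$. In the first case of~\eqref{Zsplit_e}, this shows that
$\io^!$ commutes with~$\sE$. In the second case, $g=g_1+g_2+1$ and so
$$g+(g_1-2)(g_2-1)\equiv g_1+(g_1-1)(g_2-1)\pmod 2.$$
Therefore $\sE$ acts on the signed product in~\eqref{Zsplit_e} by the Leibniz rule. In both
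cases, \eqref{Zsplit_e} holds for $\exp(\sE)\cZ$.

The last two rows of~\ref{A6} ask that $(\io^E)^!$ vanish, as it does on~$\cZ$. In
$(\io^E)^!\sE^r\cZ$, the distinguished node is either one of the $r$ inserted nodes or a
different node. In the first case, the excess bundle is a trivial real line bundle. In the
second case, the intersection is transverse and the contribution is obtained from
$(\io^E)^!\cZ$. Both contributions vanish.

We next show that $\sE$ preserves~\ref{A3}. The pullback by~$\ff$ of the smoothing parameter
of an $E$-node is a nonnegative function times the smoothing parameter~$s$ of the
corresponding $E$-node upstairs. This function vanishes only where the forgotten pair lies
on a real genus~0 piece inserted at the node. Near that locus, the pullback is $|c|^2s$,
where $c$ smooths the conjugate nodes attaching the piece. Deforming the function to a
positive one shows that $\ff^!\io^E_*=\io^E_*\ff^!$.

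Let $\psi$ be the cotangent class at the pair to be glued. Let $s^\pm$ be the sections
of~$\ff$ along which the $\pm$~point of the forgotten pair collides with the $+$~point of
that pair, and let $D^\pm$ be their classes. As in \cite[Section~4.2]{GZ},
\begin{equation}\label{psi_e}
\psi^k=\ff^*\psi^k+(D^++D^-)\,\ff^*\psi^{k-1}\quad(k\ge1),
\qquad D^\pm\cap\ff^!y=\pm s^\pm_*y.
\end{equation}
The maps $\io^E\circ s^\pm$ are the restrictions of the gluing map
$\cN_{g-1,\ell+1}\times\RM_{0,2}\lra\cN_{g,\ell+1}$ to two points of the
circle~$\RM_{0,2}$. They are thus homotopic, and the contributions of~$D^+$ and~$D^-$ to
$(\sE\cZ)_{g,\ell+1}(\mu,1)$ cancel. What remains is $\ff^!(\sE\cZ)_{g,\ell}(\mu)$. The
same argument applies to each power of~$\sE$.

Finally, $\cZ$ satisfies the divisor relation in all degrees; see \cite[$\C11$, $\R11$]{GZ}.
We use it together with~\eqref{psi_e} to compute $\ff_*(\sE^r\cZ)(\mu,c_1)$. The terms
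$\ff^*\psi^k$ give the effect of applying~$\partial$ to~$\cZ$ with $v$ held fixed. The
sections~$s^\pm$ for different $E$-nodes are disjoint. By~\eqref{Zsplit_e}, those for one
node replace the insertion $\sum_k\psi^kv_k$ at that node with
$\sum_k\psi^k\,2c_1\star v_{k+1}=\sum_k\psi^k\partial v_k$. The total is
$\partial\big((\sE^r\cZ)(\mu)\big)$.
\end{proof}

\subsection{Proof of Theorem~\ref{fixed_thm}}

Suppose $n$ is even. By the last row of~\ref{A6}, the degree~0 part of $\cR_{0,2}(x,y)$
is $\eta(x\star y,U)$. The degree~0 part of $\cR_{1,2}(x,1)$ is a constant, since
$\RM_{1,2}$ is connected. We evaluate it on the image of $\io_P$ with $I=\{1\}$ and on the
image of $\io^\C_{I,J}$ with $J=\emptyset$. This gives
$$(-1)^m\eta(x\star e_i,U)\,\eta(e^i,U)=\eta(x\star e_i,\phi^*e^i),$$
which is~\eqref{even_e}.

\begin{rmk}\label{P2_rmk}
Let $X=\P^n$ with $n$ even and $h$ be the hyperplane class. This space has no real
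orientation, and the axioms have no solution for any choice of~$L$ and~$U$. Indeed,
consider the degree~0 part of $\cR_{1,n+1}(h,\ldots,h)$. Its pullback by $\io^\C_{I,J}$
would be $(-1)^{|J|}\str(\phi^*C_h^{n+1})$. Here $C_h^{n+1}$ is a nonzero scalar and
$\str\phi^*=1$, so this value depends on~$J$.
\end{rmk}

From now on, $n$ is odd. For even $a,b,c\in QH_-$, let
$$\tau(a;b,c)=\int_{\CM_{0,4}}\cJ_{0,4}\big(b,c,a\star e_i,\phi^*e^i\big).$$

\begin{lmm}\label{one_lmm}
There are $\kappa,\kappa'\in\Q$, independent of~$X$ and~$n$, with the following property.
Suppose a collection~$\cR$ satisfies \ref{A2}, \ref{A6}, and~\eqref{w_e} for some even
$w\in QH_-$. Then, for all even $a,b,c\in QH_-$,
$$\lr{a\star b\star c}_1=(-1)^m\kappa\,\eta(w\star w,a\star b\star c)
+\kappa'\big(\tau(a;b,c)+\tau(b;a,c)+\tau(c;a,b)\big).$$
\end{lmm}

\begin{proof}
Since $H^2(\RM_{1,1})=0$, the class $K$ vanishes in genus~1. Lemma~\ref{rel_lmm} gives
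$\de_2\de_3=\rho^*\io_*\beta$ on~$\RM_{1,3}$, for a fixed $\beta\in H^2(\CM_{0,8})$. We
pair both sides with $\cR_{1,3}(a,b,c)$.

Two tails containing~$1^+$ can occur on the same curve only if they are nested. Therefore
$$\de_2\de_3=\sum_{T=\{1^+,2^\epsilon,3^{\epsilon'}\}}
D_T\big(D_{\{1^+,2^\epsilon\}}+D_{\{1^+,3^{\epsilon'}\}}+D_T\big).$$
On the domain $\CM_{0,4}\times\RM_{1,1}$ of~$D_T$, the last factor is $1+1-1$ times the
point class of~$\CM_{0,4}$. The left-hand side thus contributes
$4\lr{a\star b\star c}_1$.

By Lemma~\ref{node_lmm}, the right-hand side is a sum of pushforwards by immersions
$\io_P$ and~$\io^\C_{I,J}$. Up to the order of the factors, the domain of~$\io_P$ is
$\RM_{0,2}\times\RM_{0,3}$. Its map to $\CM_{0,8}$ factors through
$\CM_{0,4}\times\CM_{0,6}$, whose second cohomology is spanned by boundary divisors. By
Lemma~\ref{node_lmm} again, $\beta$ pulls back to a combination of the classes
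$1\times D_T$. Say the input~$a$ lies on the first factor. By~\eqref{w_e}, integration over
this factor turns the input at the node of the second factor into $w\star a$. Up to
$(-1)^m$ and a universal sign, $1\times D_T$ then contributes one of
$$\lr{w\star a\star b,c}_0,\qquad\lr{w\star a\star c,b}_0,\qquad\lr{b\star c,w\star a}_0.$$
The first two equal $\eta(w\star w,a\star b\star c)$. The third vanishes, since its inputs
lie in~$QH_+$.

The domain of $\io^\C_{I,J}$ is~$\CM_{0,5}$. Its contribution is a universal combination of
the integrals of $\cJ_{0,5}(a,b,c,e_i,\phi^*e^i)$ over the ten boundary divisors. Since
$\phi^*$ negates~$\eta$, the tensor $e_i\otimes\phi^*e^i$ is graded antisymmetric. The
integral therefore vanishes if the points 4 and~5 lie on the same component. The divisors
$\Delta_{\{1,4\}}$ and $\Delta_{\{1,5\}}$ give $\tau(a;b,c)$ and $-\tau(a;b,c)$, and the
other four are similar. Averaging over the orderings of $a,b,c$ completes the proof.
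\end{proof}

For even $a,c\in QH_-$, \eqref{four_e} gives
$$\tau(a;c_1,c)=-\str\big(\phi^*(C_{Gc}+C_cG-GC_c)C_a\big)
=2\str\big(\phi^*C_{a\star c}\,G\big).$$
The second equality follows from the cyclicity of the supertrace, because $\phi^*$
commutes with~$G$ and anticommutes with~$C_a$. Suppose $c_1$ is invertible, and take
$(a,b,c)=(c_1,c_1,c_1^{-1})$ in Lemma~\ref{one_lmm}. Each of the three terms~$\tau$ becomes
$2\str(\phi^*G)=\lambda(\phi)$. Hence
\begin{equation}\label{kappa_e}
\lr{c_1}_1=(-1)^m\kappa\,\eta(w\star w,c_1)+3\kappa'\lambda(\phi).
\end{equation}

For a $\phi$-extension, the left-hand side of~\eqref{kappa_e} vanishes. Indeed, only the
degrees with $\lr{c_1,B}=0$ can contribute, by~\ref{A1}. The degree $B=0$ does not
contribute, by~\ref{A5}. If $\om(B)>0$, choose $h\in H^2$ with $\lr{h,B}\neq0$. Applying
\ref{A4} to the two inputs of $\lr{c_1,h}_1$ in turn shows that the coefficient of~$q^B$
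in~$\lr{c_1}_1$ is zero.

It remains to find the constants, for which we use the real GW-classes of~$\P^3$. Let $h$
be the hyperplane class and $q$ be the Novikov variable of a line. Then $L=\cO(2)$,
$h^4=q^2$ in~$QH$, and $\lambda(\phi)=-4$. Exactly one real line passes through a conjugate
pair of points, so $u=\pm4q$ and $\eta(w\star w,c_1)=4$. Thus \eqref{kappa_e} gives
$3\kappa'=-\kappa$.

We next apply~\eqref{kappa_e} to the deformation~$\cR^v$ of these classes with
$v=(th,0,0,\ldots)$ and $t\in\Q$. This is allowed by Proposition~\ref{def_prp}
and~\eqref{low_e}, with $w$ replaced by $w+4th$. Comparing the coefficients of~$t^2$ gives
$2=16\kappa$. Therefore \eqref{kappa_e} reads
\begin{equation}\label{final_e}
8\lr{c_1}_1=(-1)^m\eta(w\star w,c_1)-\lambda(\phi).
\end{equation}
Since $w=c_1^{-1}\star u$ by Lemma~\ref{tree_lmm}, this proves~\eqref{odd_e}.\qed

\subsection{Proof of Theorem~\ref{class_thm}}

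(1) A $\phi$-extension exists by Theorem~\ref{main_thm}(1). Its genus~0 part is unique by
Theorem~\ref{main_thm}(2), and the rest is then unique by Lemma~\ref{genus_lmm}.

Suppose $QH$ is semisimple and $U=0$. Odd classes are nilpotent, so $H^{\odd}=0$. Extend
the scalars to the algebraic closure of a factor of~$\K$. A primitive
idempotent~$\varepsilon$ fixed by~$\phi^*$ would satisfy $\str(\phi^*C_\varepsilon)=1$,
contrary to~\eqref{even_e}. Thus no character of~$QH$ is $\phi^*$-invariant, i.e.~none
vanishes on~$H_-$. There are finitely many characters, so a general element of~$H_-$ is
invertible.

\medskip\noindent
(2) The first claim combines Lemmas~\ref{tree_lmm} and~\ref{genus_lmm} with
Theorem~\ref{fixed_thm}(2). For~$\P^n$, we have $h^{n+1}=(-1)^{m+1}q^2$ in~$QH$ and
$\lambda(\phi)=-(n+1)$. By \ref{A1} and~\ref{A5}, $u=(n+1)cq$ for some $c\in\Q$.
Equation~\eqref{odd_e} then says that $c^2=1$. One of the two values is realized by the
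real GW-classes. The other is realized by substituting $-q$ for~$q$ in these classes, which
does not change~$\cJ$.

\medskip\noindent
(3) The condition is necessary by Theorem~\ref{fixed_thm}(2). Suppose a tree-level
$\phi$-extension has element~$u'$ satisfying~\eqref{odd_e}, and let $u$ be the element of
the real GW-classes. Define
\begin{equation}\label{v_e}
v_0=\tfrac14\,c_1^{-1}\star(u'-u),\qquad v_{k+1}=\tfrac12\,c_1^{-1}\star\partial v_k.
\end{equation}
Give $q^B$ the degree $\lr{c_1,B}$. The product~$\star$ is then graded, and $u$ and~$u'$
have degree $n+1$. There is only one Novikov variable, so $\det C_{c_1}$ is a monomial in
it. Hence $v_k$ is a Laurent polynomial of degree $n-1-2k$.

It follows that $\cR^v$ satisfies the grading condition in~\ref{A1}. Since $H^2=\Q c_1$,
Proposition~\ref{def_prp} shows that it satisfies \ref{A2}--\ref{A4} and~\ref{A6}.
By~\eqref{low_e} and Lemma~\ref{tree_lmm}, its genus~0 part is the given tree-level
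$\phi$-extension. By~\eqref{final_e} and the assumption on~$u'$, we have
$\lr{c_1}^v_1=0$.

It remains to show that the coefficient of~$q^B$ in $\cR^v_{g,\ell}(\mu)$ vanishes if
$g\ge1$ and $\lr{c_1,B}\le0$. The class $\cR^v_{1,1}(1)$ is zero: its degree is even,
$H^0(\RM_{1,1};\fO)=0$, and its integral vanishes by~\ref{A2}. By~\ref{A3}, we may thus
assume that $|\mu_i|\ge2$ for all~$i$. The degree of the coefficient is then
$$|\mu|+(g-1)n-\lr{c_1,B}\ge2\ell+3(g-1)=\dim\RM_{g,\ell}.$$
Since $n\ge5$, equality requires $g=1$, $B=0$, and $\mu_i\in\Q c_1$ for all~$i$. In this
case, the coefficient vanishes by~\ref{A4} if $\ell\ge2$, and by $\lr{c_1}^v_1=0$ if$\ell=1$.

\medskip\noindent
(4) Let $X=\textnormal{Gr}(3,8)$. Then $n=15$ and $c_1$ is 8 times the positive generator
of~$H^2(X;\Z)$. If $V$ is the tautological bundle of the real Grassmannian~$X^\phi$, then
$TX^\phi\oplus(V\otimes V)\approx8V$. By the splitting principle, $w_1$ and~$w_2$ of both
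$V\otimes V$ and~$8V$ vanish. Thus $X$ has a real orientation with $L=\cO(4)$.

The eigenvalues of~$C_{c_1}$ are nonzero multiples of the sums of three distinct eighth
roots of unity~\cite{ST}. Three unit complex numbers add up to zero only if their ratios
are primitive cube roots of unity. Hence $c_1$ is invertible. The even Betti numbers of~$X$
are
$$1,1,2,3,4,5,6,6,6,6,5,4,3,2,1,1,$$
and $\phi^*=(-1)^k$ on~$H^{2k}$. This gives $\lambda(\phi)=-24$.

By \ref{A1} and~\ref{A5}, the element~$u$ of the real GW-classes lies in
$qH^8\oplus q^2H^0$. Its second component counts real conics through a general conjugate
pair of points. There are none, since the 3-planes on a connected curve of degree~2 span
at most five dimensions, while a general 3-plane and its conjugate span six. Thus
$u\in qH^8\approx\Q^4$. A quadratic form on~$\Q^4$ that represents a nonzero number does so
infinitely often. Equation~\eqref{odd_e} therefore has infinitely many solutions
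$u'\in qH^8$. By~(3), it is enough to realize every $u'\in qH^8$ by a tree-level
$\phi$-extension.

Define $v$ by~\eqref{v_e}. As in~(3), $\cR^v_{0,\ell}$ has element~$u'$ and satisfies the
grading condition, \ref{A2}--\ref{A4}, and~\ref{A6}. The difference
$\cR^v_{0,\ell}-\cR_{0,\ell}$ is linear in~$v$ and built from~$\cJ$. It thus contains only
odd powers of~$q$. The class $\cR^v_{0,2}(x,1)$ on the circle is of odd degree and has
integral zero, so it vanishes. This establishes~\ref{A5}.

Let $d<0$ be odd and $\mu\in H_-^\ell$. The coefficient of~$q^d$ in $\lr{\mu}^v_0$ can be
nonzero only if
$$\sum_i(|\mu_i|-2)=12+8d.$$
Each summand is a nonnegative multiple of~4. Thus $d=-1$, one input lies in~$H^6$, and the
others lie in~$H^2$. By~\ref{A4}, this coefficient is determined by the $q^{-1}$ term
of~$u'$, which is zero. By~\eqref{CGZ_e} and induction on~$\ell$, the classes
$\cR^v_{0,\ell}$ contain no negative powers of~$q$. This establishes~\ref{A1}.\qed

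\section{Even dimensions}\label{even_sec}

For $n$ odd, Theorem~\ref{main_thm}(1) is part of \cite[Theorem~1.2]{GZ}. In this section,
$n=2m$.

\subsection{Comparisons of orientations}

Let $(\Si,\si)$ be a symmetric surface, possibly nodal and disconnected. For a complex
vector bundle $V$ over~$\Si$, let $V^\sharp=V\oplus\si^*\ov V$, with the conjugation
interchanging the summands. The projection to~$V$ identifies the real sections
of~$V^\sharp$ with all sections of~$V$. A $\C$-linear Cauchy-Riemann operator on~$V$ thus
orients the determinants of the real Cauchy-Riemann operators on~$V^\sharp$; see
\cite[Section~3.1]{GZgeom}. The same projection orients the real part of~$V^\sharp$
over~$\Si^\si$.

Let $W=\Si\times\C^{m+1}$. The identification $\R^{n+2}=\C^{m+1}$ turns the trivial
rank $n+2$ bundle with its standard conjugation into~$W^\sharp$. By
\cite[Theorems~1.1,~1.2]{RBP}, which hold in every rank, the real orientation determines a
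homotopy class of conjugation-preserving isomorphisms
\begin{equation}\label{triv_e}
f^*TX\oplus(f^*L^*)^\sharp\approx W^\sharp
\end{equation}
for each real map $f:(\Si,\si)\lra(X,\phi)$. This class is characterized by its
compatibility with the given isomorphism of the top exterior powers and with the given spin
structure. It respects the orientations of the real parts, varies continuously with~$f$,
and is preserved by normalizing nodes; see \cite[Section~3.2]{GZgeom}.

Let $D_f$ be the linearized real Cauchy-Riemann operator at~$f$. We orient $\det D_f$ so
that~\eqref{triv_e} respects the orientations of the three determinants. All indices and
dimensions below are even, so the order of the factors never matters. We orient the normal
bundle of~$X^\phi$ by the orientations of $X$ and~$X^\phi$.

\begin{lmm}\label{sign_lmm}
These orientations have the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=*]
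\item They are multiplicative under disjoint unions of domains.
\item Suppose $\Si=\Si^+\sqcup\Si^-$ is a doublet, $\Si^+$ has genus~$g'$, and
$f|_{\Si^+}$ has degree~$B'$. The orientation of $\det D_f$ then differs from the complex
orientation associated with~$f|_{\Si^+}$ by $(-1)^{m(1-g')+\lr{c_1(L),\phi_*B'}}$.
\item Let $\wt f$ be the normalization of~$f$ at a conjugate pair of nodes~$x^\pm$. Taking
the difference of the two values at~$x^+$ induces an isomorphism
$\det D_{\wt f}\approx\det D_f\otimes\det T_{f(x^+)}X$. Its sign is $(-1)^m$.
\item Let $\wt f$ be the normalization of~$f$ at an $E$-node~$x$ with preimages~$z^\pm$.
Evaluation at~$z^+$ induces an isomorphism
$\det D_{\wt f}\approx\det D_f\otimes\det(TX/TX^\phi)_{f(x)}$. Its sign is $(-1)^m$.
\end{enumerate}
\end{lmm}

\begin{proof}
Each comparison is natural under isomorphisms and multiplicative under direct sums.
By~\eqref{triv_e}, its sign is the ratio of the corresponding signs for~$V^\sharp$ with
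$V=W$ and with $V=f^*L^*$. The ranks of these two bundles differ by~$m$.

In~(a), the sign for~$V^\sharp$ is~$+1$.

In~(b), the sections of~$V$ over~$\Si^-$ are identified $\C$-antilinearly with the
sections of~$\si^*\ov V$ over~$\Si^+$. The sign for~$V^\sharp$ is thus $-1$ raised to the
complex index $(1-g')\rk V+\deg V|_{\Si^-}$. The degree of $f|_{\Si^-}$ is $-\phi_*B'$,
which gives the claim.

In~(c), the normalization sequence for~$V$ is $\C$-linear and has quotient
$V_{x^+}\oplus V_{x^-}$. On the other hand, the fiber of~$V^\sharp$ at~$x^+$ is
$V_{x^+}\oplus\ov V_{x^-}$. The sign for~$V^\sharp$ is therefore $(-1)^{\rk V}$.

In~(d), the $\C$-linear normalization sequence for~$V$ ends with the map
$\xi\mapsto\xi(z^-)-\xi(z^+)$ to~$V_x$. The corresponding section of~$V^\sharp$ takes the
value $(\xi(z^+),\xi(z^-))\in V_x\oplus\ov V_x$ at~$z^+$. The real part of this fiber is
the diagonal, oriented as~$V_x$. The quotient by the diagonal is thus oriented
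as~$\ov V_x$. The sign for~$V^\sharp$ is again $(-1)^{\rk V}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main_thm}(1)}\label{ax_subs}

Fix an $\om$-tame almost complex structure that is negated by~$\phi$. Let
$\fM=\fM^\phi_{g,\ell}(B)$ be the moduli space of stable real maps, $\ev_i$ be the
evaluation at~$z_i^+$, and $\st:\fM\lra\RM_{g,\ell}$ be the stabilization morphism.

As in~\cite{GZI,GZ}, the constructions of~\cite{LT,FO} provide $\fM$ with a virtual
fundamental class with coefficients in its orientation system. This class is invariant
under cobordisms and is compatible with forgetting marked pairs and with cutting the
domains at a node. If $\fM$ is smooth with an obstruction bundle, the class is given by the
Euler class of that bundle. These properties do not depend on the parity of~$n$, which
enters \cite{GZ} through the choice of orientations.

There is a natural isomorphism
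$$\Lambda_\R^{\textnormal{top}}T\fM\approx
\det D\otimes\st^*\Lambda_\R^{\textnormal{top}}T\RM_{g,\ell};$$
see \cite[Section~4.3]{GZ}. It is immediate at maps with stable domains. At other maps, one
stabilizes the domain by adding marked pairs and uses the fiber orientations of the
forgetful morphisms on both sides. Our orientation of $\det D$ thus identifies the
orientation system of~$\fM$ with~$\st^*\fO$. We define
$\cI^\phi_{g,\ell,B}(\mu)\in H^*(\RM_{g,\ell};\Q)$ to be the Poincar\'e dual of
$$\st_*\big((\ev_1^*\mu_1)\ldots(\ev_\ell^*\mu_\ell)\cap[\fM]^{\textnormal{vir}}\big)
\in H_*(\RM_{g,\ell};\fO).$$
The orientation of $\det D$ is defined over all real maps. By cobordism invariance, this
class is therefore independent of the almost complex structure.

Property~\ref{A1} holds because nonconstant maps have positive area and the index of~$D_f$
is $n(1-g)+\lr{c_1,B}$. The orientation of $\det D_f$ does not depend on the marked points,
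which gives~\ref{A2}. Properties \ref{A3} and~\ref{A4} follow from the compatibility with
forgetting a pair, since the two forgetful morphisms have the same fiber orientation and
$\ev_{\ell+1}^*h$ integrates to $\lr{h,B}$ over a fiber. In fact, \ref{A4} holds in all
degrees.

Consider~\ref{A5}. If $B\neq0$, the class $\ev_1^*x$ on $\fM^\phi_{0,2}(B)$ is pulled back
from $\fM^\phi_{0,1}(B)$, whose virtual dimension is smaller by~2. Since $\RM_{0,2}$ is
one-dimensional, $\cI^\phi_{0,2,B}(x,1)=0$.

If $B=0$, then $\fM=X^\phi\times\RM_{g,\ell}$ and the obstruction bundle is
$TX^\phi\otimes(\bE^\R)^*$, where $\bE^\R$ is the real part of the Hodge bundle~$\bE$. For a
constant map, we can take~\eqref{triv_e} to be constant. The kernel of~$D_f$ is then
oriented as~$TX^\phi$ and its cokernel as $g$ copies of~$TX^\phi$. By the splitting
principle, we may treat $TX^\phi$ as a sum of oriented plane bundles with Euler classes
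$x_1,\ldots,x_m$. The Euler class of the obstruction bundle is then
$$\prod_{j=1}^m\sum_{k=0}^gx_j^{g-k}c_k(\bE^*).$$
The components $\textnormal{ch}_k(\bE)$ with $k>0$ even vanish by Mumford's
relation~\cite{Mum}. Those with $k$ odd vanish on~$\RM_{g,\ell}$, because
$\bE\approx\ov\bE$ there. The Euler class thus equals $e(TX^\phi)^g$, which
proves~\ref{A5}.

It remains to prove~\ref{A6}. As in \cite[Section~5.2]{GZ}, the pullback of
$\cI^\phi_{g,\ell,B}(\mu)$ by one of the six immersions is computed on a space of real
maps~$\wt f$ from the cut curves. For a conjugate pair of nodes, these maps must take the
same value at the two new $+$~points. For an $E$-node, they must send the new $+$~point
to~$X^\phi$. Relative orientations are preserved by base change. Over the domain of the
immersion, this space is therefore oriented by $\det D_f$, where $f$ is the glued map.

Inserting $e_i\times e^i$ or~$U$ on the space of all maps~$\wt f$ imposes the same
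condition. It orients the resulting space via $\det D_{\wt f}$ and the isomorphisms of
Lemma~\ref{sign_lmm}(c,d). The two orientations thus differ by~$(-1)^m$. Together with
Lemma~\ref{sign_lmm}(a), this gives the rows $\io^\C$, $\io_P$, and~$\io^E$ of the table.

In the other three rows, the cut curve contains a doublet. A real map from the doublet is
determined by its restriction to the first half. The evaluation at a $+$~point on the
second half is the composition of~$\phi$ with the evaluation at the conjugate point. This
accounts for $\mu'$ and~$\phi^*e^i$. By Lemma~\ref{sign_lmm}(b), the total sign is
$$(-1)^m(-1)^{m(1-g')+\lr{c_1(L),\phi_*B'}}=(-1)^{mg'}(-1)^{\lr{c_1(L),\phi_*B'}}.$$
The last factor is part of the definition of~$\cJ$, and the doublet has degree
$B'-\phi_*B'$. This gives the remaining rows.\qed

\end{document}
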